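\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\cA{\mathcal A}
\def\cR{\mathcal R}
\def\cW{\mathcal W}

\begin{document}

\title{On two-dimensional Hamiltonian systems with integrals of motion of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Porubov and Tsiganov listed 21 natural Hamiltonian systems with sextic invariants on nine members of a family of metrics with parameters $m$ and $k$. For their exponents $m=1,3,4$ we find all $k$ for which some potential admits an additional polynomial invariant. On these metrics we construct explicit systems with non-constant rational potentials whose lowest additional invariant has any prescribed degree $N\geq3$. For a three-parameter potential we determine all the polynomially integrable and superintegrable cases.
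\end{abstract}

\textbf{Keywords:} integrable systems, polynomial invariants, Legendre equation

\section{Introduction}
Let $H=T(q,p)+V(q)$ be a Hamiltonian with two degrees of freedom, where $T$ is a nondegenerate quadratic form in momenta. By an \emph{invariant} we mean a first integral which is polynomial in momenta and has smooth complex coefficients on a connected domain of the configuration space. An invariant is \emph{additional} if it is not a polynomial in $H$. We write $\cA$ for the algebra of invariants and $N$ for the least degree of an additional one. The system is \emph{superintegrable} if $\cA$ contains three independent functions.

Explicit invariants of high degree usually occur in superintegrable systems which also have a linear or quadratic invariant \cite{gs24,ttw,val17}, so that $N\leq2$. Superintegrable systems with $N>2$ are rare, see \cite{mpt,pw}. Sextic invariants are known for systems of Holt and Toda type \cite{hiet87} and for the systems with position-dependent mass found by Tsiganov \cite{ts17}. Porubov and Tsiganov \cite{pt} extended the latter to a list of 21 systems by solving $\{H,F\}=0$ with the ansatz
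\[F=(K_1^2+U_1)(K_2+U_2)^2,\]
where $K_i$ has degree $i$ in momenta and $U_i$ is a function of the coordinates. They proposed this list as material for a future theory.

More is known at $V=0$. Kozlov and Ten proved that every $N$ occurs for some local analytic metric, see \cite{ag25}, and Kiyohara's smooth metrics on the sphere have arbitrarily large $N$ \cite{kiy01,mat25}. Agapov and Shubin gave explicit metrics with a factorized invariant of any degree and no linear one, see \cite[Example 1]{ag25}. We know of no earlier explicit system with a non-constant rational potential for which $N>6$ has been proved.

Below we obtain such systems for every $N$ within the family of metrics used in \cite{pt}. We also replace the nine metrics of that paper by a complete list. The classification results assume neither an ansatz nor a bound on the degree.

Several tools are borrowed. A momentum serves as the independent variable of a linear differential equation in Hietarinta's transcendental invariants \cite{hiet84}. Factorized integrals of Hamiltonians linear in the coordinates appear in \cite{aht,mp04}. We also use the Ermakov--Lewis invariant \cite{lew67}, Hermite's polynomial product of two solutions, and differential Galois groups, as in the Morales--Ramis theory \cite{mr99}.

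\subsection{Two-dimensional metrics with polynomial invariants}
The kinetic energy considered in \cite{pt,ts17} is
\begin{equation}\label{T}
T_{m,k}=\frac{(kq_1+q_2)q_1^m}{q_1-q_2}\,p_1^2+\frac{(kq_2+q_1)q_2^m}{q_2-q_1}\,p_2^2\,,\qquad q_1<0<q_2\,.
\end{equation}
We allow either signature. Throughout, $k$ is real and $k\neq0,\pm1$; at the excluded values the geodesic flows with $m=1,3,4$ have linear or quadratic invariants.

\begin{prop}\label{P1}
Let $m=1,3$ or $4$. There is a potential $V$ such that $T_{m,k}+V$ has an additional invariant if and only if
\begin{itemize}
\item $m=1$, and $k$ is rational with $0<k<1$, or $k=2,\,4,\,-3$;
\item $m=3$, and $k$ is rational with $k>1$, or $k=\frac12,\,\frac14,\,-\frac13$;
\item $m=4$, and $k$ is rational with $k(k+1)>0$, or $k$ is one of
\[-\frac1{2j-1}\,,\quad-\frac{j-1}{j+1}\quad(j=3,4,\ldots),\qquad-\frac3{13}\,,\quad-\frac5{11}\,.\]
\end{itemize}
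In all these cases $V$ can be chosen non-constant.
\end{prop}

To describe the potentials we use coordinates $y,z$ with conjugate momenta $p,P$. For a constant $c$ we put
\[J_-=y^2,\qquad J_0=yp\,,\qquad J_+=p^2+\frac c{y^2}\,,\qquad\mbox{so that}\quad J_+J_--J_0^2=c\,.\]
At $m=4$ let
\[
y=\frac1{\sqrt2}\Bigl(\frac1{q_1}+\frac1{q_2}\Bigr),\quad
z=\frac14\Bigl(\frac1{q_1}-\frac1{q_2}\Bigr)^2-\frac{1+k}{2(1-k)}\,y^2,\quad
2\ell+1=\Bigl|\frac{3k+1}{1-k}\Bigr|\,.
\]
Thus $\ell\geq-\frac12$ and $\ell\neq0$. Substitution gives $T_{4,k}/(k-1)=\frac12p^2+\Delta P^2$, where $\Delta=z-\frac12\ell(\ell+1)y^2$. We add a potential with three parameters $a,b,c$:
\begin{equation}\label{H4}
H=\frac{p^2}2+\Bigl(z-\frac{\ell(\ell+1)}2\,y^2\Bigr)(P^2-a)-\frac{by^2}2+\frac c{2y^2}\,.
\end{equation}
This potential is the general linear combination of
\[\frac1{q_1^2}+\frac1{q_2^2}\,,\qquad\frac1{q_1q_2}\,,\qquad\frac{q_1^2q_2^2}{(q_1+q_2)^2}\,.\]
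For $a\neq0$ we define $\mu$ by $\mu^2=b/a$, taking $\mu\geq0$ when it is real.

\begin{prop}\label{P2}
Hamiltonian (\ref{H4}) has an additional invariant if and only if one of the following conditions holds:
\begin{itemize}
\item[(a)] $\ell$ is a positive integer;
\item[(b)] $a\neq0$, $\mu$ is rational, and $\ell-\mu$ is a non-negative integer;
\item[(c)] $a\neq0$, $\mu=1/s$, and $\ell+\frac12$ is rational with reduced denominator $r$, where
\[(s,r)=(2,3),\ (2,4),\ (3,3),\ (2,6),\ (3,4)\ \mbox{ or }\ (4,3);\]
\item[(d)] $a=b=0$, and $\ell$ is a positive rational number, or $\ell=-1/j$ with an integer $j\geq3$, or $\ell=-3/8$.
\end{itemize}
\end{prop}

\begin{prop}\label{P3}
For Hamiltonian (\ref{H4}) we have $\cA=\CC[H,F]$, with one additional generator $F$ of degree $N$, in the following cases.
\begin{itemize}
\item[(A)] Condition (a) holds, and either $a\neq0$, $\mu\notin\mathbb Q$, or $a=0$, $b\neq0$. Here $N=2\ell+2$.
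\item[(B)] Condition (b) holds and $\mu\notin\frac12+\ZZ$. Here $N=d(\ell+1)$, where $d$ is the least positive integer (even if $c\neq0$) with $d\mu\in2\ZZ$.
\item[(C)] Condition (c) holds with $(s,r)=(2,6),(3,4),(4,3)$. Here $N=6(\ell+1)$, $8(\ell+1)$, $12(\ell+1)$, respectively.
\end{itemize}
In all other cases of Proposition \ref{P2} the system is superintegrable and $N\geq\ell+1$.
\end{prop}

For instance, by (B), for any $N\geq3$ all the invariants of
\[H=\frac{p^2}2+\Bigl(z-\frac{N(N-1)}2\,y^2\Bigr)(P^2-1)\]
are polynomials in $H$ and $F=L(P)\,p+(P^2-1)L'(P)\,y$, where $L$ is the Legendre polynomial of degree $N-1$. The last sentence of Proposition \ref{P3} gives superintegrable systems with arbitrarily large $N$.

The substitution $q_i\to1/q_i$ turns $T_{3,k}$ into $-kT_{1,1/k}$, so the case $m=3$ reduces to $m=1$. At $m=1$ we take $y=\sqrt{-q_1q_2}$, $z=(q_1+q_2)/2$ and
\begin{equation}\label{H1}
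H=2T_{1,k}+kbz+\frac{cz}{y^2}=z\bigl(J_++kP^2+kb\bigr)+(k-1)J_0P\,.
\end{equation}

\begin{prop}\label{P4}
Let $k=i/j$ with coprime integers $0<i<j$, and let $c\neq0$. For Hamiltonian (\ref{H1}) we have $\cA=\CC[H,F]$ and $N=2j$, where
\[F=J_+^{\,i}\,\bigl(J_++P^2+b\bigr)^{j-i}.\]
\end{prop}

The next section contains the invariants and the proofs.

\section{Invariants of arbitrary order in momenta}
If $T+V$ has an additional invariant, then the leading part of one of least degree commutes with $T$ and is not a constant multiple of a power of $T$. So necessity in Proposition \ref{P1}, and lower bounds on $N$, can be checked at $V=0$.

Next we show that local invariants are global. Put $\cR=\CC[y,p]$ if $c=0$ and $\cR=\CC[J_-,J_0,J_+]$ if $c\neq0$.

\begin{lemma}\label{L1}
Every invariant of (\ref{H4}) or (\ref{H1}) belongs to $\cR[z,P]$.
\end{lemma}
\begin{proof}
The ring $\cR[z,P]$ consists of the regular functions on a smooth simply connected variety $X$, which is $\CC^4$ or the product of $\CC^2$ and the quadric $J_+J_--J_0^2=c$. The Hamiltonian vector field is regular on $X$.

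The metric degenerates at $\Delta=0$, where for (\ref{H1}) we put $\Delta=4kz^2-(k-1)^2y^2$. Let $\Gamma\subset X$ be the hypersurface $\Delta=0$, together with $J_-=0$ if $c\neq0$. At $P=0$ we have
\[
\begin{array}{lll}
\dot\Delta=-\ell(\ell+1)J_0\,,&\dot J_-=2J_0&\quad\mbox{for (\ref{H4})},\\[2pt]
\dot\Delta=4(k^2-1)zJ_0\,,&\dot J_-=4zJ_0&\quad\mbox{for (\ref{H1})}.
\end{array}
\]
Hence the vector field is transversal to each component of $\Gamma$ at its generic point.

Let $F=\sum F_j$ be an invariant, with $F_j$ homogeneous of degree $j$ in momenta. The linear system
\begin{equation}\label{chain}
\{T,F_j\}+\{V,F_{j+2}\}=0
\end{equation}
has the symbol of the Killing tensor equations, so it is of finite type, see \cite{bceg}. That is, its solutions of bounded degree form a finite-dimensional space, and a finite jet of the coefficients of $F$ satisfies a linear Pfaffian system which is holomorphic wherever $V$ is regular and the metric is regular and nondegenerate. Therefore $F$ continues analytically along every path in $X\setminus\Gamma$.

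Near a point of transversality choose flow-box coordinates with $\Gamma=\{t=0\}$. Each branch of $F$ is independent of $t$, so it extends across $\Gamma$. Small loops around such points, joined to a base point, generate $\pi_1(X\setminus\Gamma)$. Thus $F$ is single-valued, and by the Hartogs theorem it is holomorphic on $X$.

If $c=0$, the coefficients of $F$ are therefore entire in $y,z$. If $c\neq0$, write $F$ as a polynomial in $J_0,P$ with coefficients depending on $J_-,z$. As $J_-\to0$, it stays bounded at the nodes $J_0=\sqrt{J_+J_--c}$, $J_+=0,1,\ldots,\deg F$, whose mutual distances are comparable to $|J_-|$. By Lagrange interpolation the coefficients have at most poles at $J_-=0$.

Finally, $T$ is homogeneous under the point transformations $(y,z)\to(\lambda y,\lambda^2z)$ for (\ref{H4}) and $(y,z)\to(\lambda y,\lambda z)$ for (\ref{H1}), and $V$ is a finite sum of homogeneous terms. Expand $F_j$ in homogeneous components; each of them is rational. If $F_{j+2}$ has finitely many components, then by (\ref{chain}) almost all components of $F_j$ are Killing tensors of degree $j$, so almost all vanish. By descending induction $F$ is rational, and hence regular on $X$.
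\end{proof}

\subsection{Case $m=4$: reduction to a linear equation}
Put $w=P^2-a$ and $\Omega=-\ell(\ell+1)w-b$. Then $H=zw+\frac12(J_++\Omega J_-)$ and
\[\dot P=-w\,,\qquad\dot J_-=2J_0\,,\qquad\dot J_0=J_+-\Omega J_-\,,\qquad\dot J_+=-2\Omega J_0\,.\]
On functions of $P$ the dot means $-w\,d/dP$. Let $S$ be the space of solutions of
\begin{equation}\label{leg}
\ddot\psi+\Omega\psi=0\,.
\end{equation}
The Wronskian $[\psi,\chi]=\psi\dot\chi-\dot\psi\chi$ is constant, so the differential Galois group $G$ of (\ref{leg}) over $\CC(P)$ lies in $SL(S)$.

If $a\neq0$, we rescale both momenta by the same complex factor and assume from now on that $a=1$. Then (\ref{leg}) is the associated Legendre equation of degree $\ell$ and order $\mu$. Its exponents at $P=\pm1$ are $\pm\mu/2$, and at infinity they correspond to $P^\ell$ and $P^{-\ell-1}$. It is Fuchsian, so $G$ is the Zariski closure of the monodromy group \cite{ps03}.

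For $\psi,\chi\in S$ differentiation shows that
\[I(\psi,\chi)=\psi\chi J_+-(\psi\dot\chi+\dot\psi\chi)J_0+\dot\psi\dot\chi J_-\]
is a first integral, in general not a polynomial one. We have
\begin{equation}\label{cas}
I(\psi,\psi)I(\chi,\chi)-I(\psi,\chi)^2=c\,[\psi,\chi]^2.
\end{equation}
If $c=0$, then $W_\psi=\psi p-\dot\psi y$ is also a first integral, and $I(\psi,\chi)=W_\psi W_\chi$.

Let $\cW$ be the $\CC$-algebra generated by the $W_\psi$ if $c=0$, and by the $I(\psi,\chi)$ if $c\neq0$. For $c=0$ it is the algebra $\mathrm{Sym}\,S$ of binary forms. For any $c$ the rule $\psi^{2d}\mapsto I(\psi,\psi)^d$ defines an injective equivariant linear map $f\mapsto\hat f$ from $\bigoplus_d\mathrm{Sym}^{2d}S$ to $\cW$. For $c\neq0$ it is bijective; this is the expansion in spherical harmonics on the quadric (\ref{cas}).

Consider an element of $\cR[z]$ whose coefficients are Puiseux series in $P$ at a zero of $w$. Its \emph{valuation} $v$ is the least exponent that occurs. Valuations add under multiplication, and $v(H)=0$.

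\begin{lemma}\label{L2}
\begin{itemize}
\item[(i)] $\cA$ consists of the elements of $\cW^G[H]$ with $v\geq0$ at the zeros of $w$.
\item[(ii)] Let $G$ be finite, and let all branches of some nonzero $Z\in\cW[H]$ have $v>0$ at the zeros of $w$. Then the system is superintegrable.
\item[(iii)] Let $G$ be infinite and $\cA\neq\CC[H]$. Then the identity component $G^0$ is a torus with eigenvectors $\psi,\chi$, or a unipotent group fixing $\psi=\chi$. Put $U=W_\psi$ if $G^0$ is unipotent and $c=0$, and $U=I(\psi,\chi)$ otherwise. Then $\cA=\CC[H,U^e]$, where $U^e$ is the least power of $U$ that is rational in $P$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $K$ be the Picard--Vessiot field. The generators of $\cW$ and $\cR$ are related by an invertible linear substitution over $K$, and $H$ is linear in $z$. So $K\otimes\cR[z]=K\otimes\cW[H]$. On the right-hand side the time derivative acts on $K$ only, and its kernel is $\cW[H]$. An element of this kernel is rational in $P$ exactly when it is fixed by $G$, and then its finite poles are zeros of $w$. Now apply Lemma \ref{L1}.

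(ii) Let $Z'=\prod_{g\in G}gZ$. For every $f\in\cW^G$ both $Z'^j$ and $Z'^jf$ are invariants when $j$ is large. So the fraction field of $\cA$ contains $\cW^G[H]$, which has transcendence degree three.

(iii) A subgroup of dimension at least two contains a Borel subgroup, which fixes no nonzero form of positive degree. Hence $G^0$ is a one-dimensional torus or unipotent group. It fixes at most one line in each $\mathrm{Sym}^dS$ pointwise, and a torus fixes none for odd $d$. Thus $\cW^{G^0}=\CC[U]$. The finite group $G/G^0$ acts on $U$ by a character, so $\cW^G=\CC[U^e]$. If $U^e$ had a pole, so would every $\sum_{j\leq d}\phi_j(H)U^{ej}$ with $d>0$ and $\phi_d\neq0$, and we would have $\cA=\CC[H]$.
\end{proof}

\subsection{Case $m=4$ and integer $\ell$}
For a function $R(P)$ put
\begin{equation}\label{F}
F=RJ_+-\dot RJ_0+\bigl(\tfrac12\ddot R+\Omega R\bigr)J_-\,.
\end{equation}
Then $2\dot F=J_-\,\Lambda R$, where $\Lambda R=\dddot R+4\Omega\dot R+2\dot\Omega R$. From $\dot w=-2Pw$ we get
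\[\Lambda w^j=-4P\Bigl((2j+1)\bigl(j(j+1)-\ell(\ell+1)\bigr)w^{j+1}+2j(j^2a-b)\,w^j\Bigr).\]
So for a positive integer $\ell$ the equation $\Lambda R=0$ has the solution
\[
R=\sum_{j=0}^\ell r_jw^j,\qquad r_\ell=1\,,\qquad r_{j-1}=\frac{2j\,(j^2a-b)}{(2j-1)(\ell+j)(\ell+1-j)}\,r_j\,.
\]
Thus (\ref{F}) is an additional invariant of degree $2\ell+2$ for all $a,b,c$, with leading part $P^{2\ell}(p+\ell yP)^2$. This proves that (a) is sufficient. For example, at $k=3$ and $k=\frac12$ we have $\ell=2$, and we get a sextic invariant with
\[R=w^2+\frac{4a-b}3\,w+\frac{(a-b)(4a-b)}9\,.\]

\subsection{Case $m=4$ and infinite group $G$}\label{Sinf}
Let $a=0$. If $b\neq0$, then in the variable $t=1/P$ equation (\ref{leg}) is the normal form of the Bessel equation of order $\ell+\frac12$. Its group is a torus for integer $\ell$ and $SL_2$ otherwise \cite{kol68}. By Lemma \ref{L2}(iii) an additional invariant requires integer $\ell$, and then $\cA$ is generated by $H$ and (\ref{F}). If $b=0$, then $P^\ell$ and $P^{-\ell-1}$ are solutions, and $G$ is infinite exactly when $\ell$ is irrational or $\ell=-\frac12$. In both cases $\psi\chi=P^{-1}$, so $v(U)<0$ and there is no additional invariant.

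Now let $a=1$, let $G$ be infinite, and suppose that $\cA\neq\CC[H]$. By Lemma \ref{L2}(iii) some power of $\psi\chi$ is a polynomial. Note that a common eigenvector of the monodromy has the form
\begin{equation}\label{eig}
(P-1)^{\pm\mu/2}(P+1)^{\pm\mu/2}\times\mbox{polynomial}.
\end{equation}

If $G^0$ is unipotent, both exponents of $\psi$ at $P=\pm1$ are non-negative and rational, so both equal $\mu/2$. Comparison with the exponents at infinity shows that the polynomial in (\ref{eig}) has degree $\ell-\mu$. This is condition (b).

Let $G^0$ be a torus. Suppose that the local monodromy at $P=1$ or $P=-1$ interchanges the lines of $\psi$ and $\chi$. It has determinant one, so it changes the sign of $\psi\chi$, and $v(\psi\chi)\in\frac12+\ZZ$. Since $v(\psi\chi)\leq v([\psi,\chi])=0$, the product has negative valuation, which is excluded.

Hence $\psi$ and $\chi$ have the form (\ref{eig}). Since $G$ is infinite, $\mu\notin\mathbb Q$, and the signs for $\chi$ are opposite to those for $\psi$. If the two signs for $\psi$ coincided, then $\psi$ and $\chi$ would have different exponents at infinity, and the polynomial $\psi\chi$ would behave as $P^{-1}$. So these signs differ and $\ell$ is an integer. This is case (A). Conversely, in case (A) the local monodromy generates a torus, and the invariant (\ref{F}) is a multiple of $U$, so that $e=1$.

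It remains to decide when $G$ is infinite under condition (b). We use the solutions \cite[Ch.~14]{dlmf}
\[\psi_{\pm\mu}=w^{\pm\mu/2}\,{}_2F_1\Bigl(\pm\mu-\ell,\ \pm\mu+\ell+1;\ 1\pm\mu;\ \frac{1-P}2\Bigr).\]
The series for $\psi=\psi_\mu$ is a polynomial of degree $\ell-\mu$.
\begin{itemize}
\item If $\mu\in\ZZ$, the second solution $Q_\ell^\mu$ contains a logarithm, and $G$ is infinite.
\item If $2\mu\notin\ZZ$, a finite $G$ would have a second eigenvector, equal to $w^{-\mu/2}$ times a polynomial of degree $\ell+\mu$ or $\mu-\ell-1$. Neither number is a non-negative integer, so $G$ is infinite.
\item If $\mu\in\frac12+\ZZ$, the series for $\psi_{-\mu}$ also terminates, and $G$ is finite. The system is superintegrable by Lemma \ref{L2}(ii) with $Z=I(\psi,\psi)$.
\end{itemize}
In the first two cases $G^0$ fixes the algebraic function $\psi$ and is unipotent. The functions $w^{-\mu/2}W_\psi$ and $w^{-\mu}I(\psi,\psi)$ are polynomials in momenta of degrees $\ell+1-\mu$ and $2(\ell+1-\mu)$. So the generator is $W_\psi^d$ for $c=0$ and $I(\psi,\psi)^{d/2}$ for $c\neq0$, which proves (B).

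Finally, let (a) hold with $a=1$ and rational $\mu$, and let (b) fail. There is an additional invariant (\ref{F}), so $G$ is finite by the analysis above. The difference $Z=F-2r_0H$ is divisible by $w$, and the system is superintegrable.

\subsection{Case $m=4$ and $a=b=0$}
We may assume that $\ell>-\frac12$ is rational, so that $G$ is finite. Let $\psi_1=P^\ell$, $\psi_2=P^{-\ell-1}$ and $I_{ij}=I(\psi_i,\psi_j)$.

\emph{Sufficiency of (d).} With $\zeta=P\exp(PJ_0/J_+)$ we have, as $P\to0$,
\[I_{11}=2H\zeta^{2\ell}\bigl(1+O(P^2)\bigr),\qquad I_{22}=2H\zeta^{-2\ell-2}\bigl(1+O(P^2)\bigr).\]
Lemma \ref{L2}(ii) applies with
\[
\begin{array}{ll}
Z=I_{11}&\mbox{for }\ell>0,\\[3pt]
Z=I_{11}^{j-1}-(2H)^{j-2}I_{22}&\mbox{for }\ell=-1/j,\\[3pt]
Z=I_{11}^5-4HI_{11}\bigl(I_{12}^3+\frac{3c}{32}I_{12}\bigr)+4H^2I_{22}^3\quad&\mbox{for }\ell=-3/8.
\end{array}
\]
In the second line $v(Z)\geq2/j$. In the third line $I_{11}I_{22}=I_{12}^2+c/16$ and $v(I_{12})=-1$, so the bracket equals $(I_{11}I_{22})^{3/2}+O(P)$. Hence
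\[Z=\bigl(I_{11}^{5/2}-2HI_{22}^{3/2}\bigr)^2+O(P^{1/4})=O(P^{1/4}).\]

\emph{Necessity, and the bound on $N$.} It is enough to take $c=0$. An invariant is then a polynomial in
\[H,\qquad W_1=P^\ell(p+\ell yP),\qquad W_2=P^{-\ell-1}\bigl(p-(\ell+1)yP\bigr).\]
Give $z,y,p,P$ the \emph{weights} $2,1,1,0$. The three functions above have weights $2,1,1$, degrees $2,\ell+1,-\ell$ in momenta, and valuations $0,\ell,-\ell-1$.

We may assume that a non-constant invariant $F$ is homogeneous in weight and degree and is not divisible by $H$. Let $\alpha>0$, $\beta$, $\gamma>0$ be the integers without a common divisor such that
\[\alpha=\beta+2\gamma\,,\qquad\ell=-\frac\beta{\alpha+\beta}\,.\]
The ratio of any two monomials in $F$ is a power of $H^\gamma W_2^\beta W_1^{-\alpha}$. So, up to a constant, $F$ is the product of a monomial $W_1^iW_2^j$ and $e\geq0$ binomials
\[W_1^\alpha-\kappa H^\gamma W_2^\beta\quad(\ell<0),\qquad W_1^\alpha W_2^{-\beta}-\kappa H^\gamma\quad(\ell>0),\]
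with constants $\kappa\neq0$. Differentiation in $z$ does not decrease $v$, and $\partial H/\partial z=P^2$. Hence these binomials have $v\leq2+\alpha\ell$ and $v\leq2$, respectively.

Let $\ell<0$. Both $W_i$ have negative valuation, so $v(F)\geq0$ requires $2+\alpha\ell\geq0$, that is
\[(\alpha-2)(\beta-2)\leq4\,.\]
Here $\alpha>\beta>0$ have equal parity. Either $\beta\leq2$, and $-1/\ell=1+\alpha/\beta$ is an integer $\geq3$, or $(\alpha,\beta)=(5,3)$ and $\ell=-3/8$. This proves that (d) is necessary. Since $k=\ell/(\ell+2)$ or $k=(\ell+1)/(\ell-1)$, we also obtain Proposition \ref{P1} for $m=4$, with a potential proportional to $y^{-2}$.

Let $\ell>0$. The monomial has valuation $v_0=i\ell-j(\ell+1)\geq-2e$ and degree $i+j+v_0$. If $e=0$, then $i>j$ and $\deg F=(i-j)\ell+i\geq\ell+1$. If $e>0$, then $\deg F\geq2\gamma-2$. Now $2\gamma=(\alpha+\beta)(2\ell+1)$ and $\alpha+\beta\geq2$, so $2\gamma-2\geq\max(4\ell,2)\geq\ell+1$. Thus $N\geq\ell+1$ for every potential. For $\ell<0$ this bound is trivial.

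\subsection{Case $m=4$, $a\neq0$ and finite group $G$}
Here $\mu>0$ and $\ell+\frac12$ are rational. Let $s$ and $r$ be their reduced denominators. Near $P_0=\pm1$ there are solutions $\psi_\pm=w^{\pm\mu/2}(1+O(w))$ which diagonalize the local monodromy. Since $\dot\psi_\pm=\mp\mu P_0\psi_\pm(1+O(w))$, we have
\begin{equation}\label{loc}
[\psi_+,\psi_-]=2\mu P_0\,,\qquad I(\psi_+,\psi_-)=2H+O(w)\,,\qquad v\bigl(I(\psi_\pm,\psi_\pm)\bigr)=\pm\mu\,.
\end{equation}

Regard $S$ as a space of germs at $P=0$. Let $M$ be the monodromy around $P=1$, and let $(\tau\psi)(P)=\psi(-P)$. On the integrals $I(\psi,\chi)$ the map $\tau$ acts as the reversal of both momenta. We have $G=\langle M,\tau M\tau\rangle$. The larger group $G'=\langle M,\tau\rangle$ is the monodromy group of (\ref{leg}) in the variable $P^2$, which is a Riemann equation with exponent differences $\frac12,\mu,\ell+\frac12$. In the image $\overline G'\subset PGL(S)$ the elements $\tau,M,\tau M$ have orders $2,s,r$.

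If $r=2$, condition (a) holds, and $s=1$ implies $r=2$. If $r=1$, then $\psi_+$ is an eigenvector of $\tau$, so it equals $w^{\mu/2}$ times a polynomial and (b) holds. These cases have been treated, so let $s\geq2$ and $r\geq3$. By Schwarz's theorem \cite{sch73}, $\overline G'$ is then finite exactly in the following cases:
\begin{itemize}
\item $s=2$: the dihedral group of order $2r$;
\item $(s,r)=(3,3)$: the group $A_4$;
\item $(s,r)=(3,4),(4,3)$: the group $S_4$;
\item $(s,r)=(3,5),(5,3)$, and $(5,5)$ with $\mu\not\equiv\pm(\ell+\frac12)\bmod\ZZ$: the group $A_5$.
\end{itemize}
Let $\Sigma\subset\mathbb P(S)$ be the $G'$-orbit of the line spanned by $\psi_+$. It has $n=|\overline G'|/s$ elements, and each of them is the line of $\psi_+$ on some sheet over $P=1$ or $P=-1$. Put $\varepsilon=2$ for odd $r$ and $\varepsilon=1$ for even $r$. For odd $r$ the groups $G$ and $G'$ have the same projective image, because $(\tau M)^2\in G$. In that case every element of $\Sigma$ arises over both points $P=\pm1$.

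We claim that an additional invariant exists if and only if
\begin{equation}\label{ineq}
\varepsilon\,(n-2)\,\mu\leq2\,.
\end{equation}
Since $\mu\geq1/s$, the cases with $A_5$ violate (\ref{ineq}): there $\varepsilon=2$ and $(s,n)=(3,20)$ or $(5,12)$. So do the dihedral cases with $r=5$ or $r>6$, where $n=r$. In the six remaining cases (\ref{ineq}) holds exactly for $\mu=1/s$. Thus (\ref{ineq}) is condition (c).

\emph{Necessity of (\ref{ineq}).} For $c\neq0$ the part of highest weight of an element of $\cR[z,P]$ is a polynomial in $y,p,z,P$, as the basis $J_0^\sigma J_+^iJ_-^j$, $\sigma=0,1$, of $\cR$ shows. For an invariant, this part commutes with $H|_{c=0}$. Subtracting polynomials in $H$, we reduce the problem to $c=0$.

Let $F$ be an invariant, homogeneous of weight $\nu>0$ and not divisible by $H$. Fix a sheet over $P_0$, and put $W_\pm=W_{\psi_\pm}$ and $E=2H-W_+W_-$. At $P=P_0$ the functions $w^{\mp\mu/2}W_\pm$ and $E/w$ become $p\pm\mu P_0y$ and $2z$ plus a quadratic form in $y,p$. These are algebraically independent. Therefore every monomial $E^jW_+^\alpha W_-^\beta$ of $F$ has non-negative valuation $j+\mu(\alpha-\beta)/2$. As $2j+\alpha+\beta=\nu$, this reads
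\begin{equation}\label{mon}
j\geq\mu\,\bigl(\nu/2-j-\alpha\bigr).
\end{equation}

Consider the curve $F=0$ in the weighted projective plane with coordinates $(W_+:W_-:H)$. Let $e$ be its multiplicity at the point $W_+=H=0$, where $W_+/W_-$ and $E/W_-^2$ are local coordinates. By (\ref{mon}) the tangent cone contains the tangent of the curve $E=0$ at least $\mu(\nu/2-e)$ times.

For odd $r$ the same point arises from $P_0=1$ and from $P_0=-1$. By the Wronskian in (\ref{loc}), the two products $W_+W_-$ have opposite signs modulo $W_+^2$, so the two tangents are different. In all cases, therefore,
\[e\geq\varepsilon\mu\,(\nu/2-e)\,,\qquad\mbox{that is}\qquad e\geq\frac{\varepsilon\mu\,\nu}{2(1+\varepsilon\mu)}\,.\]
The nonzero binary form $F|_{H=0}$ of degree $\nu$ has $n$ zeros of at least this multiplicity. This gives (\ref{ineq}).

If (\ref{ineq}) is an equality, so are all these estimates. Then $e=\nu/n$ at each point, each tangent occurs $e/\varepsilon$ times, and
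\begin{equation}\label{border}
F|_{H=0}=\mathrm{const}\cdot\Phi^{e},\qquad\varepsilon\mid e\,,
\end{equation}
where $\Phi\in\mathrm{Sym}^nS$ is the product of representatives of the lines in $\Sigma$.

\emph{Sufficiency of (\ref{ineq}).} Let $\Psi$ be the similar product over the orbit different from $\Sigma$ whose stabilizers have order $r$. Define $h$ by $2h=\varepsilon(n-2)$, put $g=\Phi^\varepsilon$, and choose a form $f$ of degree $2h$ from the table:
\[
\begin{array}{c|cccccc}
(s,r)&(2,3)&(2,4)&(3,3)&(2,6)&(3,4)&(4,3)\\ \hline
n&3&4&4&6&8&6\\
\deg\Psi&2&2&4&2&6&8\\
h&1&1&2&2&3&4\\
f&\Psi&\Psi&\Psi&\Psi^2&\Psi&\Psi
\end{array}
\]
Both $f$ and $g$ are semi-invariants of $G'$, and they have the same character. Indeed, $f$ contains the monomial $\psi_-^{2h}$ and $g$ contains $\psi_+^\varepsilon\psi_-^{2h+\varepsilon}$, so $M$ multiplies both by $\exp(-2\pi\mathrm ih/s)$. Next, $\tau$ fixes every semi-invariant that is not divisible by the odd solution of (\ref{leg}). In the six groups $\tau$ is not conjugate to a power of $\tau M$, nor, for even $r$, to a power of $M$. Hence $\tau$ fixes $\Psi$, and it fixes $\Phi$ for even $r$. For odd $r$ it fixes $\Phi^2$ because $\tau^2=1$.

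By semi-invariance under $M$, all other monomials $\psi_+^\alpha\psi_-^\beta$ of $f$ and $g$ have $\beta-\alpha\leq2(h-s)$. Using (\ref{cas}) and (\ref{loc}), and normalizing $f$, we obtain
\[
\hat f=I(\psi_-,\psi_-)^h+O(w^{1-h/s})\,,\qquad
\hat g=\phi\bigl(I(\psi_+,\psi_-)\bigr)\,I(\psi_-,\psi_-)^h+O(w^{1-h/s})
\]
for a polynomial $\phi$ of degree $\varepsilon$. By (\ref{loc}) the element
\begin{equation}\label{Z}
Z=\hat g-\phi(2H)\,\hat f\ \notin\ \CC[H]
\end{equation}
has $v\geq1-h/s$. As $Z$ is a semi-invariant of $G'$, this holds on all sheets over $P=\pm1$. In the first three columns $h<s$, and Lemma \ref{L2}(ii) gives superintegrability.

In the last three columns $h=s$, so $Z$ is fixed by $G$ and is itself an invariant. For $c=0$, (\ref{border}) shows that every invariant homogeneous in weight is a constant multiple of a power of $Z$ plus $H$ times an invariant of lower weight. By induction $\cA=\CC[H,Z]$. For $c\neq0$ the same follows by subtracting parts of highest weight.

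To find the degree of $Z$ in these three cases, take the eigenvectors of $\tau M$, which behave as $P^\ell$ and $P^{-\ell-1}$ at infinity. They do not divide $\Phi$, and they are simple factors of $\Psi$. So, in the order of the table,
\[\deg\hat g=6\ell+6,\ \ 8\ell+8,\ \ 12\ell+12;\qquad\deg\phi(2H)\hat f=4,\ \ 4\ell+7,\ \ 6\ell+11.\]
Since $\ell+\frac12\geq1/r$, the first degree is not less than the second. The leading parts cannot cancel, because only the second depends on $z$. This proves (C) and completes the proofs of Propositions \ref{P2} and \ref{P3}.

\subsection{Cases $m=1$ and $m=3$}
For Hamiltonian (\ref{H1}) put $B=J_++P^2+b$. The equations of motion give
\begin{equation}\label{eq1}
\begin{array}{lll}
\dot z=(k-1)J_0+2kzP\,,&\dot P=-J_+-kP^2-kb\,,&\dot J_0=2zJ_+\,,\\[3pt]
\dot J_-=4zJ_0+2(k-1)PJ_-\,,&\dot J_+=2(1-k)PJ_+\,,&\dot B=-2kPB\,.
\end{array}
\end{equation}
So $J_+^kB^{1-k}$ is a first integral, and $F$ in Proposition \ref{P4} is an invariant. For $b=0$ and any $c$, equations (\ref{eq1}) also give
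\[
\begin{array}{lll}
k=2:&Q=J_0+2zP\,,&\dot Q=2PQ\,;\\[3pt]
k=4:&Q=9J_0^2+12zPJ_0-4z^2J_+\,,&\dot Q=4PQ\,;\\[3pt]
k=-3:&Q=8J_0^2+4zPJ_0+4z^2J_++J_-B\,,\quad&\dot Q=-2PQ\,.
\end{array}
\]
Hence $J_+Q$, $BQ^2$ and $BQ^3$, respectively, are additional invariants of degrees $3$, $6$ and $8$. This proves sufficiency in Proposition \ref{P1}.

For necessity let $b=c=0$. The equations for $p,P$ are closed, and their homogeneous first integrals are constant multiples of powers of $C=p^kB^{(1-k)/2}$. The function $D=yp+zP$ satisfies $\dot D=H$. Both $D$ and $H$ are linear forms in $y,z$, with determinant $pB$.

By Lemma \ref{L1} we may take an invariant $F$ which is a non-constant polynomial, homogeneous in momenta, homogeneous of degree $d$ in $y,z$, and not divisible by $H$. Write
\[F=f_0D^d+f_1D^{d-1}H+\cdots,\qquad f_j\in\CC(p,P)\,,\quad f_0\neq0\,.\]
If $d=0$, then $F$ is a multiple of a power of $C$. This is a polynomial only for rational $k$ with $0<k<1$.

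Let $d>0$. Then $\dot f_0=0$ and $\dot f_1+df_0=0$, so $\theta=-f_1/(df_0)$ satisfies $\dot\theta=1$. Writing $\theta=\phi(u)/p$ with $u=P/p$, we get a rational solution of
\[(1+u^2)\phi'+(1-k)u\phi=-1\,.\]
A finite pole of $\phi$ can occur only at $u=\pm\mathrm i$, and its order $g$ satisfies $k=1-2g$. A polynomial solution has degree $k-1$, and its odd part is again a solution, so in that case $k$ is even and positive.

Now expand $F$ in the first integrals $D-\theta H$ and $H$. The coefficients are multiples of powers of $C$, so
\[F=\mathrm{const}\cdot C^e\prod_{j=1}^d\bigl(D-\theta_jH\bigr)\,,\qquad\theta_j=\theta+\kappa_j/C\,,\quad\kappa_j\in\CC\,.\]
We compare orders of vanishing along the lines $p=0$ and $P=\pm\mathrm ip$. Each factor $D-\theta_jH$ has order at most $1$ on each line, because it takes the value $pB$ at $(y,z)=\bigl(p^2+kP^2,(1-k)pP\bigr)$.

Let $k$ be even and positive. Along $p=0$ both $\theta$ and $1/C$ have poles of order $k$, and their leading terms cancel for only one value $\kappa_j$, which is nonzero. Since $F$ is rational, the collection of the $\kappa_j$ is symmetric under a change of sign. So at least half of the factors have order $-k$. The lines $p=0$ and $P=\mathrm ip$ give
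\[ke+\frac{(1-k)d}2\geq0\,,\qquad\frac{(1-k)e}2+d\geq0\,.\]
Hence $(k-1)^2\leq4k$, and $k=2$ or $4$.

Let $k=1-2g$ with an integer $g\geq2$. There is no polynomial solution $\phi$, so every $\theta_j$ has a pole of order $g$ on at least one of the lines $P=\pm\mathrm ip$. On one of these lines at least half of the factors have such a pole. This line and $p=0$ give
\[ge+\frac{(1-g)d}2\geq0\,,\qquad(1-2g)e+d\geq0\,.\]
Hence $(g-1)(2g-1)\leq2g$, so $g=2$ and $k=-3$. Proposition \ref{P1} is proved.

Finally, let $k=i/j\in(0,1)$ and $c\neq0$. For this $k$ only $d=0$ is possible above, so the leading part of any invariant is a combination of products of powers of the kinetic energy and polynomial powers $C^e$. By Lemma \ref{L1} it is even under $(y,p)\to(-y,-p)$. Thus both $ke$ and $(1-k)e$ are even, which means that $2j$ divides $e$. Since $C^{2j}$ is the leading part of $J_+^iB^{j-i}$, Proposition \ref{P4} follows by induction on the degree.

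\section{Conclusion}
Degree six is not a limit for the metrics (\ref{T}). Every $N\geq3$ occurs with a non-constant potential, and every even $N\geq4$ occurs with a potential having three free parameters.

Our results also locate the examples of \cite{pt}. At $m=4$ the six values of $k$ used there give, locally and up to a constant factor, only three metrics: $\ell=2$, $\ell=\frac12$ and $\ell=-\frac14$. The terms of their potentials that are quadratic in $1/q_1,1/q_2$ correspond to
\[(\ell,\mu)=(2,1),\quad(2,2),\quad\bigl(\tfrac12,\tfrac12\bigr),\quad\bigl(-\tfrac14,\tfrac12\bigr).\]
At $\ell=2$ formula (\ref{F}) gives a sextic invariant for every $\mu$. The first potentials listed in \cite{pt} for $k=-\frac35$ and $k=-\frac17$ form the dihedral case $(s,r)=(2,4)$, so they are superintegrable. The same metric carries an octahedral system with $\mu=\frac13$ and $N=6$, and the metric with $k=-\frac1{11}$ carries one with $\mu=\frac14$ and $N=10$. At $m=3$, $k=3$ the exponents $1$ and $2$ of the sextic ansatz are the exponents $i$ and $j-i$ of Proposition \ref{P4}.

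Proposition \ref{P1} holds for arbitrary potentials, whereas Propositions \ref{P2}--\ref{P4} concern the potentials in (\ref{H4}) and (\ref{H1}). Most potentials in \cite{pt} contain further terms, for instance of degree four in $1/q_i$, which our reduction does not cover. A description of all integrable potentials on the metrics of Proposition \ref{P1}, and an extension of that proposition to arbitrary $m$, remain open.

\end{document}
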